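\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}

\begin{document}
\title{How to Be Wrong: Berk-Nash without Bayes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learner is any map from past observations to actions. We impose two axioms, both about her payoffs when one of her models is correct: information is worth the same whether it arrives at once or in stages, and ample evidence eventually steers her away from dominated choices. These axioms govern her long-run behavior when all of her models are wrong. In decision problems and in games, the steady states of such learners are exactly the Berk-Nash equilibria. No prior, updating rule, measure of fit, or continuity of behavior is assumed. The result holds for finite sets of models, and for compact sets if the second axiom is stated with a rate. In finite decision problems, adding indifference to coin tosses characterizes uniform Berk-Nash equilibrium. On an open set of problems, no learner satisfying the two axioms converges with probability one.
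\end{abstract}

\section{A firm that learns}

Week after week, a firm posts a price and writes down what it sold. It has a list of models of demand and a procedure for turning its records into next week's price. The procedure might be Bayesian. It might instead be a statistical test, a worst-case calculation, or a piece of software that nobody at the firm understands. Every model on the list is wrong. Where can the price end up?

If the firm is Bayesian and its behavior settles down, it settles at a Berk-Nash equilibrium \citep{esponda2016}: its prices are optimal against the models with the highest expected log likelihood on the data those prices generate. \citet{whitmeyer2026} axiomatizes this equilibrium as a static rule for one decision maker and leaves the learning process unspecified. We put axioms on the process itself. They ask only that the procedure pass two checks, each conducted on the supposition that one of the firm's models is \emph{right}.

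First, suppose a market study reaches the firm before it sets a price. The findings can be delivered in one report or in several installments. Whichever model is right, the firm's expected profit should be the same either way (Axiom~\ref{ax:T}). The requirement concerns only profit averaged over everything the study might find.

Second, suppose the firm sees a long run of independent observations generated by one of its models, and some other models misstate the distribution of every one of those observations by a wide margin. The firm should eventually stop using pricing policies that can be improved under all the remaining models (Axiom~\ref{ax:C}).

Neither check says what to do with data that contradict every model, and neither ranks two incorrect models. Nevertheless, our main result, Theorem~\ref{thm:main}, is that procedures passing both checks can settle only at Berk-Nash equilibria, and that every Berk-Nash equilibrium arises in this way. The same holds if the firm has competitors, each with its own models and its own procedure.

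Two further results concern refinement and convergence. If watching a fair coin leaves the firm's expected profit unchanged, the prices that it can end up charging forever are exactly the uniform Berk-Nash equilibria (Theorem~\ref{thm:uniform}). And there are markets in which no procedure passing the two checks is sure to settle (Theorem~\ref{thm:cycles}).

\section{Being right}\label{sec:right}

The set of models $\Theta$ is a nonempty compact metric space, possibly finite. The set of actions $A$ is finite and nonempty. Action $a$ has expected payoff $m(a,\theta)$ under model $\theta$, continuous in $\theta$. Extend $m$ bilinearly to policies $\alpha\in\Delta(A)$ and distributions $\nu\in\Delta(\Theta)$, and let $m^*_\theta\coloneqq\max_am(a,\theta)$.

An \emph{experiment} $E=(Z,Q)$ consists of a finite set $Z$ of at least two outcomes and a continuous map $\theta\mapsto Q_\theta$ into the full-support distributions on $Z$. A \emph{record} $h=((E_1,z_1),\ldots,(E_t,z_t))$ is a finite, possibly empty, list of experiments and their outcomes. Write $|h|$ for its length and $hh'$ for a concatenation. Let $q_\theta(h)$ be the product of the probabilities that model $\theta$ gives to the listed outcomes, and set
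\[
y_\theta(h)\coloneqq-\log q_\theta(h)\qquad\text{and}\qquad s(h)\coloneqq\min_\theta y_\theta(h).
\]
We call the functions $q(h)$ and $y(h)$ on $\Theta$ the \emph{likelihood} and the \emph{loss} of $h$.

A \emph{learner} is an arbitrary function $\sigma$ from records to $\Delta(A)$. Her choice at $h$ has expected payoff $U_\theta(h)\coloneqq m(\sigma(h),\theta)$ under model $\theta$. She may use the order of the observations, their labels, and the forecasts of outcomes that did not occur.

A \emph{protocol} $T$ is a finite tree with an experiment at each nonterminal node and one branch for each outcome of that experiment. Its leaves are identified with records. If $\theta$ is correct and the learner acts once the protocol ends, she earns on average
\[
V_\theta(T)\coloneqq\sum_{h\text{ a leaf of }T}q_\theta(h)U_\theta(h).
\]
Two protocols are \emph{equivalent} if their leaves can be matched one to one so that matched leaves have the same probability under every model. Equivalent protocols reveal the same final outcome in different installments.

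\begin{axiom}[Timing]\label{ax:T}
If $T$ and $T'$ are equivalent, then $V_\theta(T)=V_\theta(T')$ for every $\theta$.
\end{axiom}

For a nonempty closed set $S\subseteq\Theta$, the margin by which $\alpha$ is dominated on $S$ is
\begin{equation}\label{eq:D}
D_S(\alpha)\coloneqq\max_{\beta\in\Delta(A)}\min_{\theta\in S}\big[m(\beta,\theta)-m(\alpha,\theta)\big]
=\min_{\nu\in\Delta(S)}\big[\max_am(a,\nu)-m(\alpha,\nu)\big].
\end{equation}
The second expression comes from the minimax theorem. The margin is nonnegative, is continuous in $\alpha$, and weakly falls when $S$ grows. It depends on $\alpha$ only through the function $m(\alpha,\cdot)$.

For $\theta\in S$, an experiment is a \emph{$(\theta,S)$-test} if $\TV(Q_\theta,Q_\phi)\ge1/2$ for every $\phi\notin S$, where $\TV(p,p')\coloneqq\frac12\sum_z|p(z)-p'(z)|$. Given a fixed sequence of experiments, let $\xi_t$ be the random record of the first $t$ of them. Under $\Prob_\theta$, their outcomes are independent and distributed as $\theta$ predicts. The next axiom is for finite $\Theta$.

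\begin{axiom}[Consistency]\label{ax:C}
For all $\theta\in S\subseteq\Theta$, every record $h$, and every sequence of $(\theta,S)$-tests with a bounded number of outcomes, $D_S(\sigma(h\xi_t))\to0$ in $\Prob_\theta$-probability.
\end{axiom}

When $S=\{\theta\}$, this says that a learner who is shown decisive evidence for a correct model comes to act optimally under it. For larger $S$, the axiom leaves her free to resolve her remaining uncertainty in any undominated way.

For general compact $\Theta$ we use a variant that covers only repetitions of a single experiment but requires a rate.

\begin{axiom}[Fast consistency]\label{ax:F}
For every nonempty closed $S$ and every $\varepsilon>0$ there is $c>0$ with the following property. If $\theta\in S$, $h$ is a record, and $\xi_t$ records $t$ repetitions of one $(\theta,S)$-test, then
\[
\Prob_\theta\big(D_S(\sigma(h\xi_t))>\varepsilon\big)\le\e^{-ct}\quad\text{for all sufficiently large }t.
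\]
\end{axiom}

The constant $c$ can be as small as one likes, and how large $t$ must be can depend on $\theta$, $h$, and the test.

With ties broken in a fixed way, all three axioms hold for a myopic Bayesian with a full-support prior, and for one who first raises the likelihood to a positive power. They also hold for a learner who optimizes against a maximum-likelihood model, and for one who chooses a maxmin policy over the models within a fixed likelihood ratio of the best (see Appendix~\ref{app:examples}).

Call a learner \emph{likelihood-determined} if $q(h)=q(h')$ implies $U_\theta(h)=U_\theta(h')$ for every $\theta$. Let
\[
B_\varepsilon(h)\coloneqq\{\theta\colon y_\theta(h)\le s(h)+\varepsilon|h|\}
\]
be the models whose average log likelihood is within $\varepsilon$ of the highest. A learner \emph{tracks the best fit} if, for every finite set of experiments and every $\varepsilon>0$, there is $t_0$ such that
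\begin{equation}\label{eq:track}
D_{B_\varepsilon(h)}(\sigma(h))\le\varepsilon
\end{equation}
for every record $h$ of length at least $t_0$ that uses only those experiments. By \eqref{eq:D}, she then plays an $\varepsilon$-best response to some belief over $B_\varepsilon(h)$.

\begin{proposition}\label{prop:track}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item If $\Theta$ is finite, every learner satisfying Axioms~\ref{ax:T} and~\ref{ax:C} is likelihood-determined and tracks the best fit.
\item For any compact $\Theta$, a learner satisfies Axioms~\ref{ax:T} and~\ref{ax:F} if and only if she is likelihood-determined and tracks the best fit.
\end{enumerate}
\end{proposition}

There is no true distribution in \eqref{eq:track}. The inequality holds on every long record, however it was generated and however badly every model explains it.

\section{Being wrong}\label{sec:wrong}

A \emph{game} has finitely many players. Player $i$ has actions $A^i$ and models $\Theta^i$ as above. Each $a\in A^i$ comes with an experiment $E^i_a$, with outcomes $Z^i_a$ and forecasts $Q^i_{\theta a}$, and with a payoff function $u^i_a\colon Z^i_a\to\mathbb R$. Her expected payoffs are $m^i(a,\theta)\coloneqq\sum_zQ^i_{\theta a}(z)u^i_a(z)$. Each action profile determines a true joint distribution of the players' outcomes, which is unrestricted. A \emph{decision problem} is a game with one player.\footnote{Private signals can be accommodated by treating signal-contingent plans as actions and including the signal in the outcome. We regard the sets $Z^i_a$ as disjoint, so that a player's record reveals her own past actions.}

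Given a profile of policies $\alpha=(\alpha^i)_i$, let $P^i_a(\cdot\mid\alpha^{-i})$ be the true distribution of $i$'s outcome when she plays $a$. Her expected log likelihood and her best-fitting models are
\[
\ell^i(\alpha,\theta)\coloneqq\sum_a\alpha^i_a\sum_zP^i_a(z\mid\alpha^{-i})\log Q^i_{\theta a}(z)
\qquad\text{and}\qquad
\Theta^i(\alpha)\coloneqq\argmax_\theta\ell^i(\alpha,\theta).
\]
Following \citet[Definition~1]{esponda2016}, $\alpha$ is a \emph{Berk-Nash equilibrium} if each $\alpha^i$ maximizes $m^i(\cdot,\nu^i)$ for some belief $\nu^i$ supported on $\Theta^i(\alpha)$. By \eqref{eq:D}, this is equivalent to $D_{\Theta^i(\alpha)}(\alpha^i)=0$ for every $i$.

Now let learners $(\sigma^i)_i$ play the game repeatedly, starting from empty records. After $t$ periods, player $i$ has record $h^i_t$. The players draw their actions independently from the policies $\sigma^i(h^i_t)$, outcomes are drawn from the true distribution, and each player appends her own experiment and outcome to her record. A profile $\alpha$ is a \emph{steady state} of these learners if, with positive probability, $\sigma^i(h^i_t)\to\alpha^i$ for every $i$.

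\begin{theorem}\label{thm:main}
In a game with finite sets of models, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\alpha$ is a Berk-Nash equilibrium.
\item $\alpha$ is a steady state of some learners satisfying Axioms~\ref{ax:T} and~\ref{ax:C}.
\item For every $\varepsilon>0$, there are learners satisfying Axioms~\ref{ax:T} and~\ref{ax:C} who, with probability at least $1-\varepsilon$, use $\alpha$ in every period.
\end{enumerate}
The same holds for compact sets of models, with Axiom~\ref{ax:F} in place of Axiom~\ref{ax:C}.
\end{theorem}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

There are four lemmas, proved in full in Appendix~\ref{app:lemmas}. The first turns the ex ante requirement of Axiom~\ref{ax:T} into a restriction on individual records. The next two show that the likelihoods a learner meets when she is wrong also turn up, too often to be ignored, when she is right. The last supplies learners who satisfy the axioms.

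\begin{lemma}\label{lem:likelihood}
A learner who satisfies Axiom~\ref{ax:T} and either Axiom~\ref{ax:C} or Axiom~\ref{ax:F} is likelihood-determined.
\end{lemma}

\paragraph{Proof sketch.} Take a protocol with $h$ as a leaf, and offer the learner a very informative follow-up study at that leaf only. By consistency, this raises her expected payoff under $\theta$ by about $q_\theta(h)(m^*_\theta-U_\theta(h))$. By Axiom~\ref{ax:T}, the gain is unchanged if the protocol is rearranged so that its first question is whether $h$ occurs. In the rearranged protocol, the record that precedes the follow-up depends only on $q(h)$. Hence so does $U_\theta(h)$.

\begin{lemma}\label{lem:finite}
Let $\Theta$ be finite, let $S\subseteq\Theta$ be nonempty, and let $\kappa>0$. Suppose vectors $y^n\in(0,\infty)^\Theta$ satisfy $\min y^n\to\infty$ and $y^n_\phi\ge(1+\kappa)\min y^n$ for all $\phi\notin S$. After passing to a subsequence, there are a model $\theta\in S$, a record $h$, a sequence of $(\theta,S)$-tests with a bounded number of outcomes, and dates $j_1<j_2<\cdots$ such that
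\[
\Prob_\theta\big(y(h\xi_{j_n})=y^n\text{ for every }n\big)\ge3/4.
\]
\end{lemma}

\paragraph{Proof sketch.} Along a subsequence, one model $\theta$ always has the smallest increase in loss. Declare it correct. Divide each increment $y^{n+1}-y^n$ among many experiments. Each has several interchangeable outcomes that produce the desired loss, and one more that absorbs the leftover probability. The leftover probabilities can be made summable under $\theta$, while they stay large under every model outside $S$.

\begin{lemma}\label{lem:compact}
Let $v=(v_1,\ldots,v_k)$ be continuous functions from $\Theta$ to $(0,\infty)$. Let $N^n\in\mathbb Z_{\ge0}^k$ have coordinate sums $t_n\to\infty$, with $N^n/t_n\to\pi$. Suppose $S$ is closed, $\kappa>0$, and $\pi\cdot v(\phi)\ge\min(\pi\cdot v)+\kappa$ for all $\phi\notin S$. For every $c>0$, there are a model $\theta\in S$, a $(\theta,S)$-test, and integers $j_n\to\infty$ such that repetitions of the test satisfy
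\[
\Prob_\theta\big(y(\xi_{j_n})=N^n\cdot v\big)>\e^{-cj_n}\quad\text{for all sufficiently large }n.
\]
\end{lemma}

\paragraph{Proof sketch.} Approximate a large multiple of $\pi$ by an integer vector $b$, and declare a minimizer of $b\cdot v$ correct. Build one experiment whose usual outcomes have loss $b\cdot v$ and whose rare outcomes add or subtract a single $v_i$. Reaching $N^n\cdot v$ exactly takes only a small proportion of rare outcomes, so it costs less than any prescribed exponential rate.

\medskip
For $K\ge0$, let
\[
\Theta_K(h)\coloneqq\{\theta\colon y_\theta(h)\le s(h)+K+s(h)^{2/3}\}.
\]
Fix an order on $A$. The \emph{plug-in action} at $h$ is the first action that is optimal under some minimizer of $y(h)$.

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A likelihood-determined learner satisfies Axiom~\ref{ax:T}. A learner who tracks the best fit satisfies Axiom~\ref{ax:F}.
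\item If $D_{\Theta_K(h)}(\sigma(h))=0$ for some fixed $K$ and every $h$, then $\sigma$ tracks the best fit. If in addition $\Theta$ is finite, $\sigma$ satisfies Axiom~\ref{ax:C}.
\end{enumerate}
\end{lemma}

\paragraph{Proof sketch.} Along $(\theta,S)$-tests generated by $\theta$, the models outside $S$ fall behind $\theta$ at a linear rate. They therefore leave $\Theta_K(h)$, and they leave $B_\varepsilon(h)$ when $\varepsilon$ is small.

\begin{proof}[Proof of Proposition~\ref{prop:track}]
The ``if'' direction of (ii) is Lemma~\ref{lem:examples}(a). For the rest, the learner is likelihood-determined by Lemma~\ref{lem:likelihood}. Suppose she does not track the best fit. Then there are $\varepsilon>0$ and records $h^n$, using finitely many experiments and of lengths $t_n\to\infty$, at which \eqref{eq:track} fails.

Let $v_1,\ldots,v_k$ be the losses of the one-period records that use these experiments, and let $C$ bound them. Write $y(h^n)=N^n\cdot v$, where $N^n$ counts the entries of $h^n$. Pass to a subsequence with $N^n/t_n\to\pi$, and set
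\[
S\coloneqq\{\theta\colon\pi\cdot v(\theta)\le\min(\pi\cdot v)+\varepsilon/2\}.
\]
Since $y(h^n)/t_n\to\pi\cdot v$ uniformly, $S\subseteq B_\varepsilon(h^n)$ for large $n$, and so $D_S(\sigma(h^n))>\varepsilon$. The learner is likelihood-determined, so for large $n$,
\begin{equation}\label{eq:bad}
y(g)=y(h^n)\quad\Longrightarrow\quad D_S(\sigma(g))>\varepsilon\qquad\text{for every record }g.
\end{equation}

In case (i), $s(h^n)\to\infty$. For large $n$ and $\phi\notin S$, we have $y_\phi(h^n)-s(h^n)\ge\varepsilon t_n/4\ge\frac{\varepsilon}{4C}s(h^n)$. Lemma~\ref{lem:finite} and \eqref{eq:bad} give a sequence of $(\theta,S)$-tests along which the margin exceeds $\varepsilon$ with probability at least $3/4$ at each of infinitely many dates. This contradicts Axiom~\ref{ax:C}.

In case (ii), let $c$ be the constant that Axiom~\ref{ax:F} assigns to $S$ and $\varepsilon$. Lemma~\ref{lem:compact}, with $\kappa=\varepsilon/2$, and \eqref{eq:bad} give $\Prob_\theta(D_S(\sigma(\xi_{j_n}))>\varepsilon)>\e^{-cj_n}$ for all large $n$. This contradicts Axiom~\ref{ax:F}.
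\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat both versions together. Plainly (iii) implies (ii).

Assume (ii). Fix a player and drop her index from $h_t$, $\sigma$, $m$, $\ell$, and $\Theta(\alpha)$. On the event that play converges to $\alpha$, the conditional probability that her next action and outcome are $(a,z)$ converges to $\alpha^i_aP^i_a(z\mid\alpha^{-i})$. By the strong law for bounded martingale differences, the empirical frequency of $(a,z)$ has the same limit almost surely on that event. Fix a path on which all these limits hold. On it, $y(h_t)/t\to-\ell(\alpha,\cdot)$ uniformly. For each $\varepsilon>0$, the set $B_\varepsilon(h_t)$ therefore eventually lies in
\[
S_\varepsilon\coloneqq\{\theta\colon\ell(\alpha,\theta)\ge\max\ell(\alpha,\cdot)-2\varepsilon\}.
\]
Proposition~\ref{prop:track} and continuity of the margin give $D_{S_\varepsilon}(\alpha^i)\le\varepsilon$. By \eqref{eq:D}, $\alpha^i$ is an $\varepsilon$-best response to some $\nu_\varepsilon\in\Delta(S_\varepsilon)$. Let $\nu$ be a weak limit point of $\nu_\varepsilon$ as $\varepsilon\to0$. Then $\nu$ is supported on $\bigcap_\varepsilon S_\varepsilon=\Theta(\alpha)$, and $\alpha^i$ maximizes $m(\cdot,\nu)$. This proves (i).

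Assume (i). Let $\sigma^i_K(h)$ be $\alpha^i$ if $D_{\Theta_K(h)}(\alpha^i)=0$, and the plug-in action otherwise. This learner depends only on $y(h)$, and her choice always has zero margin on $\Theta_K(h)$. By Lemma~\ref{lem:examples}, she satisfies the axioms.

Consider the auxiliary process in which $\alpha$ is used in every period. Its periods are independent and identically distributed, so the law of the iterated logarithm gives, almost surely,
\[
\sup_\theta\big|y_\theta(h^i_t)+t\,\ell^i(\alpha,\theta)\big|=O(t^{3/5}).
\]
Thus $y_\theta(h^i_t)-s(h^i_t)=O(t^{3/5})$ uniformly over $\theta\in\Theta^i(\alpha)$, while $s(h^i_t)$ is at least a positive constant times $t$. Almost surely, then, some finite $K$ makes $\Theta^i(\alpha)\subseteq\Theta_K(h^i_t)$ for all $i$ and $t$. Choose a deterministic $K$ for which this event has probability at least $1-\varepsilon$. On it, $D_{\Theta_K(h^i_t)}(\alpha^i)\le D_{\Theta^i(\alpha)}(\alpha^i)=0$, so every $\sigma^i_K$ prescribes $\alpha^i$ at every date. Coupling the learners' process with the auxiliary one until the first departure from $\alpha$ proves (iii).
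\end{proof}

When the best-fitting model is unique, both axioms can be weakened.

\begin{corollary}\label{cor:weak}
Let player $i$ have finitely many models, and fix weights $\mu_\theta>0$ on them. Suppose that her learner gives equivalent protocols the same value of $\sum_\theta\mu_\theta V_\theta$ and satisfies Axiom~\ref{ax:C} for singletons $S$. If $\alpha$ is a steady state and $\Theta^i(\alpha)=\{\theta^*\}$, then $\alpha^i$ is optimal under $\theta^*$.
\end{corollary}

\begin{proof}
Take an experiment whose outcomes are the models and in which each model gives probability $3/4$ to itself (or any experiment, if there is one model). It is a $(\theta,\{\theta\})$-test for every $\theta$. Use it as the follow-up study in the proof of Lemma~\ref{lem:likelihood}. The $\mu$-weighted sum of the equations \eqref{eq:gain} there still holds. Letting $t\to\infty$ in that sum shows that
\[
r(h)\coloneqq\frac{\sum_\theta\mu_\theta q_\theta(h)\,(m^*_\theta-U_\theta(h))}{\sum_\theta\mu_\theta q_\theta(h)}
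\]
depends only on $q(h)$.

Fix a convergent path as in the preceding proof. For large $t$, the losses $y(h_t)$ satisfy the hypotheses of Lemma~\ref{lem:finite} with $S=\{\theta^*\}$. That lemma and consistency give dates $t_n\to\infty$ and records $g^n$ with $y(g^n)=y(h_{t_n})$ and $U_{\theta^*}(g^n)\to m^*_{\theta^*}$. At these records the weight of $\theta^*$ in $r$ tends to one. Hence $r(h_{t_n})=r(g^n)\to0$, and so $U_{\theta^*}(h_{t_n})\to m^*_{\theta^*}$.
\end{proof}

The corollary covers, for example, a learner who draws a model from a posterior and optimizes against the draw, although her policy may be dominated while several models remain plausible.

\section{Coins and circles}\label{sec:coins}

This section concerns decision problems with finitely many models. Write $P_a$ for the true distribution of outcomes at $a$.

The learners built for Theorem~\ref{thm:main} tolerate larger differences in fit as losses accumulate, even when the losses come from noise that all models predict alike. The next axiom rules this out. It is a counterpart for learners of a special case of Whitmeyer's axiom of irrelevant feedback. A \emph{fair coin} is an experiment with two outcomes, each of probability $1/2$ under every model.

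\begin{axiom}[Coins]\label{ax:N}
If $h'$ and $h''$ extend $h$ by the two outcomes of a fair coin, then $\frac12U_\theta(h')+\frac12U_\theta(h'')=U_\theta(h)$ for every $\theta$.
\end{axiom}

Let $[\theta]_a\coloneqq\{\phi\colon Q_{\phi a}=Q_{\theta a}\}$. Following \citet{fls2021}, $a$ is a \emph{uniform Berk-Nash equilibrium} if, for \emph{every} $\theta\in\Theta(\delta_a)$, it is optimal under some belief supported on $[\theta]_a$. It is a \emph{limit action} of a learner if, with positive probability, she plays it in all but finitely many periods.

\begin{theorem}\label{thm:uniform}
Suppose $P_a$ has full support. Then $a$ is a limit action of some learner satisfying Axioms~\ref{ax:T}, \ref{ax:C}, and~\ref{ax:N} if and only if it is a uniform Berk-Nash equilibrium.
\end{theorem}

A misspecified Bayesian can cycle forever, and one might hope that another learner would always settle. Consider a firm that stocks one of three goods and earns one if that good is demanded. Actions, models, and outcomes are indexed by the integers modulo $3$, and
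\begin{equation}\label{eq:example}
u_a(z)=\mathbf 1\{z=a\},\quad Q_{\theta a}(z)=\tfrac14+\tfrac14\mathbf 1\{z=\theta\},\quad
\big(P_a(a-1),P_a(a),P_a(a+1)\big)=(0.1,0.4,0.5).
\end{equation}
Every model says that demand is unaffected by what is stocked. In truth, stocking a good makes the next one fashionable.

\begin{theorem}\label{thm:cycles}
There is a neighborhood of the problem $(u,P,Q)$ in \eqref{eq:example} throughout which the following holds. The empirical action frequencies of every learner satisfying Axioms~\ref{ax:T} and~\ref{ax:C} fail to converge with positive probability. If she also satisfies Axiom~\ref{ax:N}, they fail to converge with probability one.
\end{theorem}

The uniform policy is a Berk-Nash equilibrium of \eqref{eq:example}. By Theorem~\ref{thm:main}(iii), the probability of convergence there can be brought arbitrarily close to one under Axioms~\ref{ax:T} and~\ref{ax:C}, so the first conclusion cannot be improved to a uniform bound. Both theorems are proved in Appendix~\ref{app:coins}.

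\section{Independence of the axioms}\label{sec:independence}

\begin{proposition}\label{prop:independence}
A steady state need not be a Berk-Nash equilibrium if Axiom~\ref{ax:T} is dropped, if consistency is dropped, or if consistency is required only for repetitions of a single test and without a rate.
\end{proposition}

\begin{proof}
Each counterexample is a decision problem with finitely many models.
\begin{enumerate}[wide=0pt]
\item \textbf{Timing.} We adapt Whitmeyer's counterexample for model-menu consistency. Let $M_{\theta\phi}(h)$ be the sum, over the entries $((Z,Q),z)$ of $h$, of
\[
\frac{Q_\theta(z)-Q_\phi(z)}{Q_\theta(z)+Q_\phi(z)}.
\]
The learner optimizes against a model maximizing $\min_\phi M_{\theta\phi}(h)$, breaking ties in a fixed way. Coins add zero to $M$, so Axiom~\ref{ax:N} holds. Under $\theta$, each term lies in $[-1,1]$ and has mean
\[
\frac12\sum_z\frac{(Q_\theta(z)-Q_\phi(z))^2}{Q_\theta(z)+Q_\phi(z)}\ge\TV(Q_\theta,Q_\phi)^2,
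\]
by the Cauchy-Schwarz inequality. Along $(\theta,S)$-tests, Hoeffding's inequality shows that, with probability at least $1-|\Theta|\e^{-t/200}$, we have $M_{\theta\phi}(\xi_t)\ge-t/10$ for all $\phi$ and $M_{\phi\theta}(\xi_t)\le-3t/20$ for all $\phi\notin S$. After any fixed initial record, the chosen model then lies in $S$ once $t$ is large. Hence Axioms~\ref{ax:C} and~\ref{ax:F} hold.

Let each of two actions produce a sale with true probability $1/5$. Model~1 says that the probability is $1/2$, and model~2 says $1/100$. Action $a$ pays one after a sale and zero otherwise, and $b$ pays $1/4$. The expected log likelihoods are about $-0.69$ and $-0.93$, so $a$ is the only Berk-Nash equilibrium. But $M_{12}$ has drift $\frac15\cdot\frac{49}{51}-\frac45\cdot\frac{49}{149}<0$, so the learner settles on $b$.

\item \textbf{Consistency.} A learner who always plays the same strictly dominated action satisfies Axioms~\ref{ax:T} and~\ref{ax:N}.

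\item \textbf{One repeated test and no rate.} There are four outcomes, equally likely at both actions. Model $j\le4$ gives probability $2/5$ to outcome $j$ and $1/5$ to each other outcome. Model~5 predicts $(0.7,0.1,0.1,0.1)$. Action $a$ pays one at outcome~1 and zero otherwise, and $b$ pays $1/2$. The best-fitting models are $1,\ldots,4$, and all of them favor $b$. Thus $b$ is the only Berk-Nash equilibrium.

Let $R(h)\coloneqq\max_{j\le4}y_j(h)-\min_{j\le4}y_j(h)$. The learner plays $a$ if $s(h)^{1/8}\le R(h)\le s(h)^{2/3}$, and the plug-in action otherwise. She is likelihood-determined, so Axiom~\ref{ax:T} holds. Suppose one $(\theta,S)$-test is repeated. If $\theta=5$, then $a$ has zero margin on $S$. If $\theta\le4$, either models $1,\ldots,4$ agree on the test and $R$ is constant, or $R$ grows linearly almost surely. In both cases she eventually uses the plug-in action, whose margin vanishes by Lemma~\ref{lem:examples}(b). She is therefore consistent along every repeated test.

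In the problem itself, $s(h_t)$ is of order $t$, and $R(h_t)$ is $\log2$ times the range of the four outcome counts. The law of the iterated logarithm gives $R\le s^{2/3}$ eventually. Each vector of counts has probability $O(t^{-3/2})$, and $O(t^{3/8})$ of them have $R<s^{1/8}$. Since $\sum_tt^{-9/8}<\infty$, the Borel-Cantelli lemma gives $R\ge s^{1/8}$ eventually. She settles on $a$ almost surely.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}

\citet{whitmeyer2026} is our starting point. His rules take the true distribution as an input and return actions together with beliefs. He obtains expected log likelihood from axioms about those beliefs, including invariance to feedback that all models predict alike and consistency across menus of models. The primitives here are different, so neither theorem contains the other. Our learners see only data and report only actions, and the set of models is fixed throughout. Beliefs appear at the end, through the duality between dominance and best responses familiar from \citet{pearce1984}. The outcome that absorbs leftover probability in Lemmas~\ref{lem:finite} and~\ref{lem:compact} is borrowed from his proof. There it has true probability zero, whereas here the truth must be one of the learner's full-support models.

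For Bayesians, concentration on the best-fitting models goes back to \citet{berk1966}, and \citet{fls2023} give bounds that hold path by path. \citet[\S4]{esponda2016} show that stable Bayesian play in a perturbed game is a Berk-Nash equilibrium. They prove a converse under an identification condition, allowing vanishing optimization errors. Our converse uses the idea of \citet{fk1993} that a player keeps her equilibrium strategy until the data count sufficiently against it, and as in those papers the learners are tailored to the equilibrium. \citet{fls2021} prove that the limit actions of a Bayesian are uniform Berk-Nash equilibria, and Claim~\ref{clm:lead} is a version of their fluctuation argument. \citet{epy2021} exhibit a Bayesian whose action frequencies cycle, in the tradition of \citet{shapley1964}. Theorem~\ref{thm:cycles} shows that this difficulty is shared by every learner satisfying the axioms, much as \citet{hart2003} rule out convergence for a whole class of dynamics in games. \citet{esponda2026} survey the Bayesian theory.

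\citet{cripps2018} characterizes belief updating that is independent of how information is divided up, and finds reparameterizations of Bayes' rule. Axiom~\ref{ax:T} has the same motivation, but it restricts only average payoffs and does not require a belief that summarizes the past. \citet{frankel2019} use a related invariance to characterize measures of information for a Bayesian. Lemma~\ref{lem:likelihood} is a relative of the likelihood principle of \citet{birnbaum1962}, with equal likelihoods in place of proportional ones and with premises about expected performance. It uses the fact that a record does not show which experiments would have been run after other outcomes, a feature shared with the prequential approach of \citet{dawid1984}.

Two features of the axioms carry much of the weight. They apply to all experiments, including those that the learner's own actions never generate, and Axiom~\ref{ax:T} is an exact equality. Nor do the axioms promise good decisions under misspecification. In the first example of \S\ref{sec:independence}, the learner who violates Axiom~\ref{ax:T} settles on the action that is truly better. Theorem~\ref{thm:main} identifies the cost of any such escape: a consistent learner who can settle outside Berk-Nash equilibrium must, under one of her own models, earn different amounts from the same information delivered in different installments.

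\appendix

\section{Proofs of the four lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:likelihood}}

\begin{claim}\label{clm:followup}
For every $\theta$ and $\eta>0$, there is an experiment whose repetitions satisfy $\liminf_t\Ex_\theta U_\theta(g\xi_t)\ge m^*_\theta-\eta$ for every record $g$.
\end{claim}

\begin{proof}
Choose $r>0$ so that $|m(a,\phi)-m(a,\theta)|\le\eta/2$ for every $a$ and every $\phi$ in the closed ball $S$ of radius $r$ around $\theta$. The binary experiment with success probability $\frac34-\frac12\min\{1,\operatorname{dist}(\theta,\phi)/r\}$ under $\phi$ is a $(\theta,S)$-test. Taking $\beta$ in \eqref{eq:D} to be an action optimal under $\theta$ gives $m^*_\theta-m(\alpha,\theta)\le D_S(\alpha)+\eta$ for every $\alpha$. Under either consistency axiom, the bounded variable $D_S(\sigma(g\xi_t))$ tends to zero in probability, and hence in mean.
\end{proof}

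Only the empty record has likelihood one, so let $h$ be nonempty and write $q\coloneqq q(h)$. Then $0<q_\phi<1$ for every $\phi$. Let $E_q$ be the experiment with outcomes ``yes'' and ``no'' in which $\phi$ gives probability $q_\phi$ to ``yes.'' Let $b_q$ be the one-period record $(E_q,\text{yes})$. Since $b_q$ depends only on $q$, it suffices to prove $U_\theta(h)=U_\theta(b_q)$ for each $\theta$.

Let $T$ run the experiments of $h$ in order, stopping at the end or at the first outcome that differs from the one in $h$. Its leaves are $h$ and some other records $g_1,\ldots,g_k$, with $k\ge1$ and $\sum_jq(g_j)=1-q$. Let $T'$ run $E_q$ and stop after ``yes.'' After ``no,'' it stops if $k=1$, and otherwise runs the experiment in which $\phi$ gives probability $q_\phi(g_j)/(1-q_\phi)$ to outcome $j$. The two protocols are equivalent, with $h$ matched to $b_q$.

Fix $\theta$ and $\eta>0$. Form $T_t$ and $T'_t$ by attaching $t$ repetitions of the experiment in Claim~\ref{clm:followup} at $h$ and at $b_q$, respectively. These protocols are also equivalent. Axiom~\ref{ax:T} gives $V_\theta(T_t)-V_\theta(T)=V_\theta(T'_t)-V_\theta(T')$. The leaves that were not extended cancel on each side, leaving
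\begin{equation}\label{eq:gain}
q_\theta\big[\Ex_\theta U_\theta(h\xi_t)-U_\theta(h)\big]=q_\theta\big[\Ex_\theta U_\theta(b_q\xi_t)-U_\theta(b_q)\big].
\end{equation}
All limit points of both expectations lie in $[m^*_\theta-\eta,m^*_\theta]$. Hence $|U_\theta(h)-U_\theta(b_q)|\le\eta$, and $\eta$ was arbitrary.\qed

\subsection{Proof of Lemma~\ref{lem:finite}}

We may assume $\kappa\le1$. Choose an integer $M\ge2$ with $M^{-\kappa/2}\le1/4$, and let
\[
\Lambda\coloneqq\{i\log M+j\log(M+1)\colon i,j\in\mathbb Z_{\ge0},\ i+j\ge1\}.
\]

\begin{claim}\label{clm:subsequence}
There are a subsequence, a model $\theta\in S$, and numbers $\lambda_n\in\Lambda$ such that the increments $d^n\coloneqq y^{n+1}-y^n$, $n\ge1$, satisfy
\[
d^n_\theta=\min d^n,\qquad d^n_\phi\ge(1+\kappa/2)\,d^n_\theta\quad(\phi\notin S),\qquad 0<d^n_\theta-\lambda_n\le2^{-n-2}.
\]
\end{claim}

\begin{proof}
Write $s_n\coloneqq\min y^n$. Pass to a subsequence with $\max y^n\le(\kappa/2)s_{n'}$ whenever $n<n'$. For any such pair, $d\coloneqq y^{n'}-y^n$ satisfies $s_{n'}/2\le\min d\le s_{n'}$, and
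\[
d_\phi\ge(1+\kappa/2)s_{n'}\ge(1+\kappa/2)\min d\qquad(\phi\notin S).
\]
In particular, every minimizer of $d$ lies in $S$. Color the pair $\{n,n'\}$ with one such minimizer. By the infinite Ramsey theorem, there is a further subsequence on which all pairs have the same color $\theta$. The first two properties now hold for all pairs, so they survive further thinning.

Since $M$ and $M+1$ are coprime, the ratio of their logarithms is irrational, and the positive multiples of $\log(M+1)$ are dense modulo $\log M$. For each $\delta>0$, finitely many of these multiples meet every arc of length $\delta$. Adding multiples of $\log M$ shows that $\Lambda$ meets $[x-\delta,x)$ for all sufficiently large $x$. Choosing each successive term of the subsequence far enough out gives the third property.
\end{proof}

Let $h$ be a one-period record with likelihood $\e^{-y^1}$. The tests come in consecutive blocks. Write $\lambda_n=\log r_1+\cdots+\log r_J$, with each $r_l\in\{M,M+1\}$. Block $n$ has one experiment for each $l$. That experiment has $r_l$ outcomes called \emph{hits}, each of probability $r_l^{-d^n_\phi/\lambda_n}$ under $\phi$, and one outcome called a \emph{miss}. Since $d^n_\phi>\lambda_n$, the miss has positive probability $1-r_l^{1-d^n_\phi/\lambda_n}$. No experiment has more than $M+2$ outcomes.

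If block $n$ produces only hits, it adds exactly $\sum_l(d^n_\phi/\lambda_n)\log r_l=d^n_\phi$ to the loss of each $\phi$. Under $\theta$, this has probability
\[
\prod_lr_l^{1-d^n_\theta/\lambda_n}=\e^{\lambda_n-d^n_\theta}\ge\exp(-2^{-n-2}).
\]
So with probability at least $\e^{-1/4}>3/4$ there is never a miss. On that event $y(h\xi_{j_n})=y^n$ for every $n$, where $j_n$ is the total length of the first $n-1$ blocks.

In each experiment, the probability of a hit is in particular at least $3/4$ under $\theta$. Under $\phi\notin S$ it is at most $M^{-\kappa/2}\le1/4$, because $d^n_\phi/\lambda_n\ge1+\kappa/2$. Every experiment is therefore a $(\theta,S)$-test.\qed

\subsection{Proof of Lemma~\ref{lem:compact}}

Let $C\coloneqq\max_{i,\phi}v_i(\phi)$. Choose $\delta\in(0,1/8]$ with $1-2\delta\ge\e^{-c/3}$, and set
\[
\gamma\coloneqq\frac{\delta\e^{-C}}{4k}\qquad\text{and}\qquad p\coloneqq\frac{\gamma\e^{-C}}2.
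\]
Then choose $\eta\in(0,1/2)$ with $p^{2\eta}\ge\e^{-c/3}$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large integers $R$ for which some $b\in\mathbb Z^k$ satisfies $\|R\pi-b\|_1\le\eta$. Necessarily $b_i=0$ when $\pi_i=0$. Let $\theta$ minimize $b\cdot v$, and put $X\coloneqq\e^{b\cdot v(\theta)}$. Since $|b\cdot v-R\pi\cdot v|\le C$ on $\Theta$, we can take $R$ so large that $b_i\ge2$ whenever $\pi_i>0$, that $X\ge\max\{1/\delta,2/\gamma\}$, and that
\begin{equation}\label{eq:separation}
b\cdot v(\phi)-b\cdot v(\theta)\ge R\kappa-2C\ge\log4\qquad(\phi\notin S).
\end{equation}
In particular, $\theta\in S$.

Let $\mathbf 1_i$ be the $i$th unit vector. The \emph{types} are $b$, the vectors $b+\mathbf 1_i$ for all $i$, and the vectors $b-\mathbf 1_i$ for $\pi_i>0$. Take $\lfloor(1-\delta)X\rfloor$ outcomes of type $b$ and $\lfloor\gamma X\rfloor$ outcomes of each other type. Under $\phi$, give each outcome of type $w$ probability $\e^{-w\cdot v(\phi)}$. Give the remaining probability to one further outcome.

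\begin{claim}\label{clm:test}
This defines a $(\theta,S)$-test. Under $\theta$, type $b$ has probability at least $1-2\delta$ and each other type has probability at least $p$.
\end{claim}

\begin{proof}
For every $\phi$, $\e^{-b\cdot v(\phi)}\le1/X$. The outcomes that have a type thus have total probability at most $1-\delta+2k\gamma\e^C=1-\delta/2$. All probabilities are therefore positive and continuous in $\phi$. Under $\theta$, type $b$ has probability at least $1-\delta-1/X\ge1-2\delta\ge3/4$, and each other type has probability at least $\lfloor\gamma X\rfloor\e^{-C}/X\ge p$. Under $\phi\notin S$, type $b$ has probability at most $1/4$, by \eqref{eq:separation}.
\end{proof}

Set $j_n\coloneqq\lfloor t_n/R\rfloor$ and $r^n\coloneqq N^n-j_nb$. Since $r^n/j_n\to R\pi-b$, we have $\|r^n\|_1\le2\eta j_n\le j_n$ for large $n$. Also, $r^n_i\ge0$ whenever $\pi_i=0$. We can therefore fix a list of $j_n$ types that contains $|r^n_i|$ copies of $b+\operatorname{sign}(r^n_i)\mathbf 1_i$ for each $i$ and otherwise consists of copies of $b$. The types on the list sum to $N^n$, so any record that follows the list has loss $N^n\cdot v$. By Claim~\ref{clm:test}, the $\Prob_\theta$-probability of following it is at least
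\[
(1-2\delta)^{j_n}p^{2\eta j_n}\ge\e^{-2cj_n/3}>\e^{-cj_n},
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:examples}}\label{app:examples}

(a) For a likelihood-determined learner, matched leaves of equivalent protocols contribute equally to $V_\theta$. This gives Axiom~\ref{ax:T}.

Now let the learner track the best fit. Repeat a $(\theta,S)$-test $(Z,Q)$, and let $\widehat P_t$ be the empirical distribution of its outcomes. By the method of types \citep[Theorem~11.2.1]{cover2006},
\[
\Prob_\theta\big(\KL(\widehat P_t\|Q_\theta)>1/32\big)\le(t+1)^{|Z|}\e^{-t/32}.
\]
Outside this event, Pinsker's inequality $\KL\ge2\TV^2$ gives $\TV(\widehat P_t,Q_\theta)\le1/8$. For every $\phi\notin S$ we then have $\TV(\widehat P_t,Q_\phi)\ge3/8$, and so
\[
y_\phi(\xi_t)-y_\theta(\xi_t)=t\big[\KL(\widehat P_t\|Q_\phi)-\KL(\widehat P_t\|Q_\theta)\big]\ge t\big[\tfrac9{32}-\tfrac1{32}\big]=\tfrac t4.
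\]
Let $\varepsilon'\coloneqq\min\{\varepsilon,1/8\}$. Since $y(h)$ is bounded, $B_{\varepsilon'}(h\xi_t)\subseteq S$ for large $t$. Applying \eqref{eq:track} to the test together with the experiments in $h$ gives $D_S(\sigma(h\xi_t))\le\varepsilon$ for large $t$. Thus Axiom~\ref{ax:F} holds with $c=1/33$.

(b) On records from a finite set of experiments, $s(h)$ is at most a constant times $|h|$. Hence $\Theta_K(h)\subseteq B_\varepsilon(h)$ once $|h|$ is large, which gives \eqref{eq:track}.

Let $\Theta$ be finite, and take $(\theta,S)$-tests with at most $k$ outcomes each. There are at most $k^t$ values of $\xi_t$, so $\Prob_\theta(y_\theta(\xi_t)>t(1+\log k))\le\e^{-t}$. For $\phi\notin S$, each test satisfies $\sum_z\sqrt{Q_\theta(z)Q_\phi(z)}\le\sqrt{1-\TV(Q_\theta,Q_\phi)^2}\le\sqrt3/2$. Markov's inequality, applied to $\sqrt{q_\phi(\xi_t)/q_\theta(\xi_t)}$, gives
\begin{equation}\label{eq:hellinger}
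\Prob_\theta\big(y_\phi(\xi_t)-y_\theta(\xi_t)\le t/10\big)\le\e^{t/20}(\sqrt3/2)^t\to0.
\end{equation}
With probability tending to one, then, $K+s(h\xi_t)^{2/3}=O(t^{2/3})$ while $y_\phi(h\xi_t)-s(h\xi_t)\ge t/10-O(1)$ for every $\phi\notin S$. In that case $\Theta_K(h\xi_t)\subseteq S$ for large $t$, and $D_S(\sigma(h\xi_t))=0$.\qed

\medskip
The lemma covers the maximum-likelihood and maxmin learners of \S\ref{sec:right}. For a learner who best responds to a posterior proportional to a full-support prior times $q(h)^\beta$, with $\beta>0$, the margin on $S$ is at most a constant times the posterior mass outside $S$. Axiom~\ref{ax:C} thus follows from \eqref{eq:hellinger}. On records from finitely many experiments, the functions $y(h)/|h|$ are equicontinuous, so $B_{\varepsilon/2}(h)$ contains a ball of fixed radius. The prior masses of such balls are bounded below. The posterior mass outside $B_\varepsilon(h)$ is therefore $O(\e^{-\beta\varepsilon|h|/2})$, and part (a) applies.

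\section{Proofs for \S\ref{sec:coins}}\label{app:coins}

\begin{lemma}\label{lem:coins}
Let $\Theta$ be finite and let $\sigma$ satisfy Axioms~\ref{ax:T}, \ref{ax:C}, and~\ref{ax:N}. For every nonempty $S$ and $\varepsilon>0$, there is $K$ such that $D_S(\sigma(h))\le\varepsilon$ whenever $y_\phi(h)\ge s(h)+K$ for all $\phi\notin S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:likelihood}, the two outcomes of a fair coin lead to the same payoffs. By Axiom~\ref{ax:N}, appending either one leaves payoffs unchanged, while it adds $\log2$ to every loss. Using Lemma~\ref{lem:likelihood} again, two records have the same payoffs whenever their losses differ by a common integer multiple of $\log2$.

If the lemma fails, there are records $h^n$ with $D_S(\sigma(h^n))>\varepsilon$ and $y_\phi(h^n)\ge s(h^n)+n$ for all $\phi\notin S$. Shift $y(h^n)$ by an integer multiple of $\log2$ to obtain $y^n$ with $\min y^n\in(n,n+\log2]$. Every record with loss $y^n$ has margin greater than $\varepsilon$ on $S$, and $y^n_\phi\ge\frac32\min y^n$ for $\phi\notin S$. Lemma~\ref{lem:finite} now contradicts Axiom~\ref{ax:C}.
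\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Generate the outcomes of the successive uses of $a$ from one sequence of independent draws from $P_a$. Let $Y^n$ be the loss of the first $n$ draws.

\begin{claim}\label{clm:lead}
If $\theta\in\Theta(\delta_a)$, then $\limsup_n\min_{\phi\notin[\theta]_a}(Y^n_\phi-Y^n_\theta)=\infty$ almost surely, where a minimum over the empty set is $\infty$.
\end{claim}

\begin{proof}
Let $f_\phi(z)\coloneqq\log(Q_{\theta a}(z)/Q_{\phi a}(z))$, so that $Y^n_\phi-Y^n_\theta=n\widehat P_n\cdot f_\phi$ for the empirical distribution $\widehat P_n$. If $\phi\notin\Theta(\delta_a)$, this difference grows linearly. If $\phi\in\Theta(\delta_a)\setminus[\theta]_a$, then $P_a\cdot f_\phi=0$ and
\[
(Q_{\theta a}-P_a)\cdot f_\phi=\KL(Q_{\theta a}\|Q_{\phi a})>0.
\]
The vectors $x$ with $\sum_zx_z=0$ and $x\cdot f_\phi>1$ for all such $\phi$ thus form a nonempty open subset of that hyperplane. Because $P_a$ has full support, $\sqrt n(\widehat P_n-P_a)$ converges in distribution to a Gaussian with full support on the hyperplane. Hence the probability that the minimum in the claim exceeds $\sqrt n$ is bounded away from zero for large $n$, and the event in the claim has positive probability. It is a tail event, so it has probability one.
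\end{proof}

Suppose $a$ is a limit action of a learner satisfying the three axioms, and work on the event that only $a$ is eventually played. By the conditional Borel-Cantelli lemma, $\sum_t(1-\sigma_a(h_t))<\infty$ almost surely on this event, so $\sigma(h_t)\to\delta_a$. For large $t$, $y(h_t)$ equals $Y^{t-n_0}$ plus a fixed vector, where $n_0$ is the number of periods in which other actions were played. Fix $\theta\in\Theta(\delta_a)$. By Claim~\ref{clm:lead} and Lemma~\ref{lem:coins}, $D_{[\theta]_a}(\sigma(h_t))\to0$ along a subsequence. Hence $D_{[\theta]_a}(\delta_a)=0$, and by \eqref{eq:D}, $a$ is a uniform Berk-Nash equilibrium.

Conversely, let $a$ be a uniform Berk-Nash equilibrium. Put $H_K(h)\coloneqq\{\theta\colon y_\theta(h)\le s(h)+K\}$. Let the learner play $a$ if $D_{H_K(h)}(\delta_a)=0$, and the plug-in action otherwise. Her choice depends only on differences of losses, so Axiom~\ref{ax:N} holds. It has zero margin on $H_K(h)\subseteq\Theta_K(h)$, so Axioms~\ref{ax:T} and~\ref{ax:C} hold by Lemma~\ref{lem:examples}.

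By the strong law, the minimizers of $Y^n$ eventually lie in $\Theta(\delta_a)$. For large $K$, then, there is positive probability that $\min_{\theta\in\Theta(\delta_a)}Y^n_\theta\le\min Y^n+K$ for all $n$. On this event, as long as only $a$ has been played, $H_K(h_t)$ contains some $\theta\in\Theta(\delta_a)$ and with it all of $[\theta]_a$. The learner thus plays $a$ again, and by induction she plays it forever.\qed

\subsection{Proof of Theorem~\ref{thm:cycles}}

Write $L_j\coloneqq-y_j$, and define functions of the record by
\[
w_i\coloneqq3L_i-2L_{i+1}-L_{i-1}\qquad\text{and}\qquad W\coloneqq\max_iw_i.
\]
The $w_i$ sum to zero, so $W\ge0$. Since $2w_i-w_{i+1}=7(L_i-L_{i+1})$,
\begin{equation}\label{eq:behind}
w_i=W\quad\Longrightarrow\quad L_i-L_{i+1}\ge W/7.
\end{equation}

In \eqref{eq:example}, outcomes $i$, $i+1$, and $i-1$ change $w_i$ by $3\log2$, $-2\log2$, and $-\log2$. The expected change is $0.1\log2$ at action $i$ and $0.9\log2$ at action $i-1$. Under a model $\theta\ne a$, the even mixture of the two actions other than $a$ pays $1/8$ more than $a$. By continuity, there are constants $\gamma,C>0$ such that every problem in some neighborhood of \eqref{eq:example} has the following properties.
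\begin{enumerate}[label=(\alph*),nosep]
\item At every action, each outcome has true probability at least $1/20$, outcome $i$ raises $w_i$ by at least $\gamma$, and no outcome changes any $w_i$ by more than $C$.
\item At actions $i$ and $i-1$, the expected change in $w_i$ is at least $3\gamma$.
\item $\ell(\delta_a,a+1)>\ell(\delta_a,a)>\ell(\delta_a,a-1)$ for every $a$.
\item $D_{\Theta\setminus\{a\}}(\alpha)\ge\alpha_a/10$ for every $a$ and $\alpha$.
\end{enumerate}
For (d), move the probability of $a$ evenly to the other two actions. Fix such a problem and a learner satisfying Axioms~\ref{ax:T} and~\ref{ax:C}. Write $W_t\coloneqq W(h_t)$, and let $F$ be the event $\liminf_tW_t/t>0$.

\begin{claim}\label{clm:escape}
$F$ has positive probability. Under Axiom~\ref{ax:N}, it has probability one.
\end{claim}

\begin{proof}
Let $i_t$ be the first index attaining $W_t$, and let $X_{t+1}\coloneqq w_{i_t}(h_{t+1})-w_{i_t}(h_t)$. Then $W_{t+1}\ge W_t+X_{t+1}$. Choose $\eta>0$ with $3\gamma(1-\eta)-C\eta\ge2\gamma$. Call $h_t$ \emph{good} if $\sigma(h_t)$ gives probability at most $\eta$ to action $i_t+1$. By (a) and (b), $\Ex[X_{t+1}\mid h_t]\ge2\gamma$ at every good record.

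Starting from any record $h_n$, let $M_k\coloneqq\sum_{t=n}^{n+k-1}(X_{t+1}-\Ex[X_{t+1}\mid h_t])$. By Azuma's inequality, for $x\ge0$,
\[
\Prob(M_k<-\gamma k-x\text{ for some }k\mid h_n)\le\sum_{k\ge1}\e^{-(\gamma k+x)^2/(8C^2k)}\le\e^{-\gamma x/(4C^2)}\sum_{k\ge1}\e^{-\gamma^2k/(8C^2)}.
\]
Fix $x$ so that the last expression is at most $1/2$. With conditional probability at least $1/2$, then, the following holds for every $k$:
\begin{equation}\label{eq:induction}
h_n,\ldots,h_{n+k-1}\text{ are good}\quad\Longrightarrow\quad W_{n+k}\ge W_n+\gamma k-x.
\end{equation}

Apply Proposition~\ref{prop:track} with $\varepsilon<\min\{\gamma/14,\eta/10\}$. By \eqref{eq:behind} and (d), there is $t_0$ such that $h_t$ is good whenever $t\ge t_0$ and $W_t\ge\gamma t/2$. Take $n\ge\max\{t_0,2x/\gamma\}$. By (a), with probability at least $20^{-n}$ the outcome following $h_t$ is $i_t$ for every $t<n$, and then $W_n\ge\gamma n$. On the further event \eqref{eq:induction}, induction on $k$ shows that $W_{n+k}\ge\gamma n/2+\gamma k$ and that $h_{n+k}$ is good. Thus $F$ has positive probability.

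Under Axiom~\ref{ax:N}, Lemma~\ref{lem:coins}, \eqref{eq:behind}, and (d) give a constant $K$ such that every record with $W\ge K$ is good. Let $n_1\coloneqq\lceil(K+x)/\gamma\rceil$. From any record, with probability at least $20^{-n_1}$, we have $W\ge K+x$ after $n_1$ more periods. From there, \eqref{eq:induction} and the same induction give linear growth with probability at least $1/2$. Hence $\Prob(F\mid h_t)\ge20^{-n_1}/2$ for every $t$. By L\'evy's zero-one law, $F$ has probability one.
\end{proof}

\begin{claim}\label{clm:nolimit}
Almost surely on $F$, the action frequencies do not converge.
\end{claim}

\begin{proof}
Suppose they converge to $\alpha$. Outside a null set, the strong law for bounded martingale differences gives $L_j(h_t)/t\to\ell(\alpha,j)$ for each $j$, and it shows that the time averages of $\sigma(h_t)$ also converge to $\alpha$. If $j\notin\Theta(\alpha)$, then for every small $\varepsilon$, model $j$ eventually lies outside $B_\varepsilon(h_t)$. Proposition~\ref{prop:track} and (d) then give $\sigma_j(h_t)\to0$. Thus $\alpha_j=0$ whenever $j\notin\Theta(\alpha)$.

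On $F$, \eqref{eq:behind} gives an $i$ with $\ell(\alpha,i)>\ell(\alpha,i+1)$. Hence $\alpha_{i+1}=0$. By (c), model $i$ fits strictly better than model $i-1$ at both remaining actions, so $\alpha_{i-1}=0$ as well. Then $\alpha=\delta_i$, and (c) gives $\ell(\alpha,i+1)>\ell(\alpha,i)$, a contradiction.
\end{proof}

The theorem follows from Claims~\ref{clm:escape} and~\ref{clm:nolimit}.\qed

\end{document}
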